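\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\tcr}{t_{\rm cr}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\w}{\omega}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical Non-Intersecting Brownian Motions via Straight Contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claeys, Neuschel and Venker proved that non-intersecting Brownian motions whose initial density has an interior zero of order $\kappa>2$ develop Airy correlations at a critical time, provided a certain integral is non-zero. If the integral is zero and $\kappa>3$, they obtained Pearcey correlations. We give a short proof of both results which uses neither saddle points nor free convolution. It rests on one identity: along three lines through a real point, the phase function is bounded on one side by its quadratic Taylor polynomial, wherever the initial particles lie. In the Airy case the argument gives the error $n^{-(\kappa-2)/(3\kappa+3)}$, whose exponent is optimal and more than twice the original one.
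\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X_1(t)\le\dots\le X_n(t)$ be $n$ Brownian motions of variance $t/n$, started at deterministic points and conditioned never to collide. These non-intersecting Brownian motions (NIBM) are also the eigenvalues of a Hermitian Brownian motion \cite{Dyson,Grabiner}. If the limiting initial density vanishes fast enough at an interior point, the paths on the two sides of that point form two bulks, which merge at a positive time. Claeys, Neuschel and Venker \cite{CNV} found the local correlations at the merging. The purpose of this paper is to prove their theorems by a more elementary argument.

We work under their hypotheses. Write $\mu_n:=\frac1n\sum_{j=1}^n\delta_{X_j(0)}$.

\medskip
\paragraph{\bf Assumption 1.} The measures $\mu_n$ are supported in a common bounded set and converge weakly to a probability measure $\mu$. The latter has a density $\psi$, continuous on its support, with $\psi(x)\sim c|x-x^*|^\kappa$ as $x\to x^*$, for some $x^*\in\R$, $c>0$ and $\kappa>2$.

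\medskip
\paragraph{\bf Assumption 2.} For some $M_0>0$ and all large $n$, the distribution functions of $\mu_n$ and $\mu$ satisfy $\sup_x|F_n(x)-F(x)|\le M_0/n$.

\medskip
\paragraph{\bf Assumption 3.} For some $d_0>0$ and all large $n$, we have $|X_j(0)-x^*|>d_0n^{-1/(\kappa+1)}$ for every $j$.

\medskip
All scalings are built from the absolutely convergent integrals
\[
m_k:=\int\frac{d\mu(s)}{(x^*-s)^k},\qquad k\in\mathbb N,\quad k<\kappa+1 .
\]
The critical time is $\tcr:=1/m_2$. In terms of the Stieltjes transform $G_\mu$ used in \cite{CNV}, we have $G_\mu(x^*)=m_1$, $G_\mu''(x^*)=2m_3$ and, if $\kappa>3$, $G_\mu'''(x^*)=-6m_4$.

The only fact about NIBM that we quote is the classical finite-$n$ formula \cite{J01,TW,KT}: the space-time correlation functions are determinantal with kernel
\begin{multline}\label{Kn}
K_{n,s,t}(x,y)=\frac{n}{(2\pi i)^2\sqrt{st}}\int_{x_0+i\R}dz\int_{\Gamma_0}dw\,
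\frac{e^{\frac n{2t}(z-y)^2-\frac n{2s}(w-x)^2}}{z-w}\prod_{j=1}^n\frac{z-X_j(0)}{w-X_j(0)}\\
-H_{(s-t)/(2n)}(x-y).
\end{multline}
Here $H_\tau(x):=(4\pi\tau)^{-1/2}e^{-x^2/(4\tau)}$ for $\tau>0$, and $H_\tau:=0$ for $\tau\le0$. The contour $\Gamma_0$ is a finite union of disjoint closed curves with winding number one around every $X_j(0)$, and $x_0+i\R$ is any upward vertical line which avoids $\Gamma_0$. The same correlation functions are generated by
\[
\tilde K_{n,s,t}(x,y):=e^{f_n(t,y)-f_n(s,x)}K_{n,s,t}(x,y),\qquad f_n(t,y):=-nm_1y+\tfrac12nm_1^2t .
\]

Suppose first that $m_3>0$; the case $m_3<0$ is its mirror image. Put
\[
c_2:=\frac{1}{m_3^{1/3}\tcr},\qquad t_n^\Ai(\tau):=\tcr+\frac{2\tau}{c_2^2n^{1/3}},\qquad x_n^\Ai(\tau):=x^*+m_1t_n^\Ai(\tau).
\]
The extended Airy kernel is
\begin{equation}\label{KAi}
\mathbb K^\Ai_{\tau_1,\tau_2}(u,v):=\frac1{(2\pi i)^2}\int_{\Sigma^\Ai}d\z\int_{\Gamma^\Ai}d\w\,
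\frac{e^{\frac{\z^3}3-\tau_2\z^2-v\z-\frac{\w^3}3+\tau_1\w^2+u\w}}{\z-\w}-H_{\tau_1-\tau_2}(u-v),
\end{equation}
where $\Sigma^\Ai=e^{\pm i\pi/3}\R_+$ and $\Gamma^\Ai=e^{\pm2\pi i/3}\R_+$ are both oriented upwards. The main theorem is the following.

\begin{thm}\label{thm:Airy}
Let Assumptions 1--3 hold with $m_3>0$, and set $\gamma:=\frac{\kappa-2}{3(\kappa+1)}$. For all $\sigma,M,T>0$ we have, as $n\to\infty$,
\begin{multline*}
\frac1{c_2n^{2/3}}\tilde K_{n,t_n^\Ai(\tau_1),t_n^\Ai(\tau_2)}\Big(x_n^\Ai(\tau_1)+\frac u{c_2n^{2/3}},\,x_n^\Ai(\tau_2)+\frac v{c_2n^{2/3}}\Big)\\
=\mathbb K^\Ai_{\tau_1,\tau_2}(u,v)+\O\big(n^{-\gamma}e^{-\sigma(u+v)}\big),
\end{multline*}
uniformly for $\tau_1,\tau_2\in[-T,T]$ and $u,v\in[-M,Mn^\gamma]$.
\end{thm}

\begin{rmk}
Theorem 1.2 of \cite{CNV} is this statement with $\gamma$ replaced, both in the error and in the range of $u,v$, by any positive $\e<\min(\gamma/2,1/15)$. It is therefore contained in Theorem \ref{thm:Airy}. The exponent $\gamma$ in the error cannot be increased, see Remark \ref{rmk:sharp}.
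\end{rmk}

As in \cite[Theorem 1.4]{CNV}, the kernel estimate yields a mesoscopic gap, bordered by a particle with Airy$_2$ fluctuations. Let $\mathcal K^\Ai$ denote the integral operator with block kernel $(\mathbb K^\Ai_{\tau_i,\tau_j})_{i,j}$. In the normalization \eqref{KAi}, its Fredholm determinants are the distribution functions of the Airy$_2$ process minus a parabola \cite{PS,J03}.

\begin{thm}\label{thm:gap}
In the setting of Theorem \ref{thm:Airy}, fix $0<\e\le\gamma$ and $\tau_1<\dots<\tau_J$.
\begin{enumerate}
\item Let $0<\delta<\e'<\e$. For large $n$, the probability that
\[
X_i(t_n^\Ai(\tau_j))-x_n^\Ai(\tau_j)\in[n^{\e'-2/3},n^{\e-2/3}]\quad\text{for some }i\le n,\ j\le J
\]
is at most $e^{-n^\delta}$.
\item Let $\xi(\tau)$ be the largest particle below $x_n^\Ai(\tau)+n^{\e-2/3}$ at time $t_n^\Ai(\tau)$, or $-\infty$ if there is none. Uniformly for $a_1,\dots,a_J$ in compact sets,
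\[
\mathbb P\Big(c_2n^{2/3}\big(\xi(\tau_j)-x_n^\Ai(\tau_j)\big)\le a_j,\ j\le J\Big)
=\det(I-\mathcal K^\Ai)_{\bigoplus_jL^2(a_j,\infty)}+\O(n^{-\gamma}).
\]
\end{enumerate}
\end{thm}

Suppose next that $m_3=0$ and $\kappa>3$. Put
\[
c_3:=\frac1{m_4^{1/4}\tcr},\qquad t_n^{\rm P}(\tau):=\tcr+\frac{\tau}{c_3^2n^{1/2}},\qquad x_n^{\rm P}(\tau):=x^*+m_1t_n^{\rm P}(\tau).
\]
The extended Pearcey kernel \cite{TW} is
\[
\mathbb K^{\rm P}_{\tau_1,\tau_2}(u,v):=\frac1{(2\pi i)^2}\int_{i\R}d\z\int_{\Gamma^{\rm P}}d\w\,
\frac{e^{-\frac{\z^4}4-\frac{\tau_2\z^2}2-v\z+\frac{\w^4}4+\frac{\tau_1\w^2}2+u\w}}{\z-\w}-H_{(\tau_1-\tau_2)/2}(u-v),
\]
where $\Gamma^{\rm P}$ runs along rays from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$. The next result contains \cite[Theorem 1.6]{CNV}, where the exponent is below $\min\big(\frac{\kappa-3}{8(\kappa+1)},\frac1{24}\big)$.

\begin{thm}\label{thm:Pearcey}
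Let Assumptions 1--3 hold with $m_3=0$ and $\kappa>3$, and set $\gamma:=\frac{\kappa-3}{4(\kappa+1)}$. Uniformly for $\tau_1,\tau_2,u,v$ in compact sets,
\[
\frac1{c_3n^{3/4}}\tilde K_{n,t_n^{\rm P}(\tau_1),t_n^{\rm P}(\tau_2)}\Big(x_n^{\rm P}(\tau_1)+\frac u{c_3n^{3/4}},\,x_n^{\rm P}(\tau_2)+\frac v{c_3n^{3/4}}\Big)
=\mathbb K^{\rm P}_{\tau_1,\tau_2}(u,v)+\O(n^{-\gamma}).
\]
\end{thm}

We now compare the argument with earlier work. The difficulty in \eqref{Kn} is that the $w$-contour must surround particles on both sides of $x^*$, and that these particles approach $x^*$. In \cite{CNV}, the contour follows the $n$-dependent curve which arises in Biane's description \cite{Biane} of the free convolution of $\mu_n$ with a semicircle law. One then has to trace this curve through a shrinking disk, locate the saddle points, modify the curve near them, and treat the inner and outer parts of both contours separately. A bound on the length of the curve is imported from \cite{CNV0}. None of these steps occurs below.

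Neuschel and Venker \cite{NV} later classified the boundary behavior for much more general initial data. They require bounded fifth inverse moments, which at $x^*$ forces $\kappa>4$, and they remark that relaxing this takes a more technical argument. The Airy limits in \cite{Shcherbina,CP} concern edges next to a macroscopic gap. Those in \cite[Theorem 3.1]{J12} and \cite[Theorem 2]{Rahman} concern the top of the spectrum, where all initial points lie on one side of the saddle point and at a macroscopic distance from it. Apart from \cite{CNV}, we know of no proof covering all $\kappa>2$.

The idea behind our key identity, Lemma \ref{lem:lines}, is due to Johansson. For the sine kernel in the bulk, he chose contours along which every initial point contributes to the phase with the same sign, namely a vertical line and the hyperbola $t\pm i\sqrt{t^2/3+b^2}$ through the saddle points $\pm ib$ \cite[Section 2.3]{J12}. Our three lines are the degenerate case $b=0$. What we add is to center them at real points which are \emph{not} saddle points. In the Airy case, one center gives Gaussian bounds along the whole of the contours of the main term, and a second center disposes of all particles to the right of $x^*$.

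Some other ingredients also have precedents. Straight contours are used in \cite{J07,CKLW}, and Rahman \cite{Rahman} notes that the limiting Airy integral may be taken over a shifted wedge with our angles. Convergence of kernels is deduced from convergence of canonical products, for the unscaled dynamics, in \cite{KT,AL}. Integration by parts against $F_n-F$ is the way Assumption 2 is used in \cite{CNV}.

Section 2 rescales the kernel and proves the two facts that we need about its phase function. Section 3 treats the Airy case and Section 4 the Pearcey case.

\section{The Phase Function at the Critical Point}

Let $q=3$ in the Airy case and $q=4$ in the Pearcey case, so that $\gamma=\frac1q-\frac1{\kappa+1}$ in both. Fix $\sigma,M,T>0$. From now on $n$ is large, time parameters $\tau,\tau_1,\tau_2$ lie in $[-T,T]$, and $u,v\in[-M,Mn^\gamma]$. All estimates are uniform in these variables, and the constant $C$ may change from line to line.

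\subsection{Rescaling of the Kernel}
Define
\[
\ell:=(nm_q)^{-1/q},\qquad N:=n\ell^2m_2,\qquad b_j:=\frac{\ell}{x^*-X_j(0)},\qquad b_*:=\max_j|b_j| .
\]
Since $\gamma<1-2/q$, we have $n^\gamma=o(N)$. We study
\[
\widehat K_{n,\tau_1,\tau_2}(u,v):=\frac\ell N\tilde K_{n,t(\tau_1),t(\tau_2)}\big(x(\tau_1,u),x(\tau_2,v)\big),
\]
where $t(\tau):=\tcr(1+2\tau/N)$ and $x(\tau,u):=x^*+m_1t(\tau)+\ell u/N$. For $q=3$ we have $N/\ell=c_2n^{2/3}$ and $t(\tau)=t_n^\Ai(\tau)$. For $q=4$ we have $N/\ell=c_3n^{3/4}$ and $t(\tau/2)=t_n^{\rm P}(\tau)$. Thus the left-hand sides in Theorems \ref{thm:Airy} and \ref{thm:Pearcey} are $\widehat K_{n,\tau_1,\tau_2}(u,v)$ and $\widehat K_{n,\tau_1/2,\tau_2/2}(u,v)$, respectively.

The gauge factor completes a square in both terms of \eqref{Kn}:
\begin{align*}
\frac n{2t}(z-y)^2+f_n(t,y)&=\frac n{2t}(z-y+m_1t)^2-nm_1z,\\
-\frac{n(x-y)^2}{2(s-t)}+f_n(t,y)-f_n(s,x)&=-\frac{n\,(x-y-m_1(s-t))^2}{2(s-t)} .
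\end{align*}
The substitution $z=x^*+\ell\z$, $w=x^*+\ell\w$ therefore gives the exact formula
\begin{equation}\label{Khat}
\widehat K_{n,\tau_1,\tau_2}(u,v)=\frac{A_n}{(2\pi i)^2}\int_\Sigma d\z\int_\Gamma d\w\,
\frac{e^{\phi_n(\z;\tau_2,v)-\phi_n(\w;\tau_1,u)}}{\z-\w}-H_{\tau_1-\tau_2}(u-v).
\end{equation}
Here $A_n:=\tcr/\sqrt{t(\tau_1)t(\tau_2)}=1+\O(n^{-\gamma})$ and, with principal logarithms,
\[
\phi_n(\z;\tau,v):=\frac{(N\z-v)^2}{2(N+2\tau)}-n\ell m_1\z+\sum_{j=1}^n\log(1+b_j\z).
\]
The contour $\Sigma$ is a vertical line, and $\Gamma$ surrounds the poles $-1/b_j$ without meeting $\Sigma$. For fixed $n$, the function $e^{-\phi_n(\w)}$ has Gaussian decay in the sectors $|\arg(\pm\w)|\le\pi/5$. We may thus open $\Gamma$ into two infinite contours, one on each side of $\Sigma$, whose ends make angles $\pi/6$ with the real axis.

Writing $W_n(\z):=\phi_n(\z;0,0)$ and $N\z-v=(N+2\tau)\z-(v+2\tau\z)$, we find
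\begin{equation}\label{split}
\phi_n(\z;\tau,v)=W_n(\z)-\tau\z^2-v\z+\frac{(v+2\tau\z)^2}{2(N+2\tau)} .
\end{equation}

\subsection{Expansion of the Phase Function}
The limit of $\phi_n$ is
\[
\phi(\z;\tau,v):=-\frac{(-\z)^q}q-\tau\z^2-v\z .
\]
We estimate the difference on the unbounded set
\[
D_n:=\{\z:\ b_*|\z|\le1/2\}\cup\{\z:\ |\Im\z|\ge|\z|/4\}.
\]

\begin{prop}\label{prop:exp}
We have $b_*=\O(n^{-\gamma})$, $\sum_jb_j^q\to1$, and
\begin{equation}\label{exp}
|\phi_n(\z;\tau,v)-\phi(\z;\tau,v)|\le Cn^{-\gamma}\big(1+|\z|^{q+1}+v^2\big),\qquad\z\in D_n .
\end{equation}
\end{prop}

\begin{proof}
Let $d:=d_0n^{-1/(\kappa+1)}$. By Assumption 3, $b_*\le\ell/d=\O(n^{-\gamma})$. For $1\le k\le q$, the function $h(s):=(x^*-s)^{-k}1(|x^*-s|>d)$ has total variation $4d^{-k}$, and $F_n-F$ is continuous at its two jumps. Integration by parts and Assumption 2 give $|\int h\,d\mu_n-\int h\,d\mu|\le4M_0d^{-k}/n$. Assumption 1 gives $|\int h\,d\mu-m_k|\le Cd^{\kappa+1-k}\le Cd^{-k}/n$. Multiplying by $n\ell^k$, we obtain
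\begin{equation}\label{sums}
\sum_jb_j^k=n\ell^km_k+\O(n^{-k\gamma}),\qquad1\le k\le q .
\end{equation}
The same argument for $|h|$ shows $\sum_j|b_j|^q=\O(1)$, so that $\sum_j|b_j|^{q+1}=\O(n^{-\gamma})$.

For $\z\in D_n$ and $0\le s\le1$ we have $|1+sb_j\z|\ge1/4$. On the second part of $D_n$, this holds because the line $\R\z$ has distance $|\Im\z|/|\z|$ from $-1$. Hence
\[
\Big|\log(1+b_j\z)+\sum_{k=1}^q\frac{(-b_j\z)^k}k\Big|=\Big|\int_0^1\frac{(b_j\z)^{q+1}s^q}{1+sb_j\z}\,ds\Big|\le|b_j\z|^{q+1}.
\]
Sum over $j$ and insert \eqref{sums}. The main terms with $k=1,2$ cancel the polynomial $N\z^2/2-n\ell m_1\z$ in $W_n$. Moreover $n\ell^qm_q=1$, and $m_3=0$ if $q=4$. This proves \eqref{exp} for $\tau=v=0$. The general case follows from \eqref{split} and $1/N=\O(n^{-\gamma})$.
\end{proof}

\subsection{An Identity on Three Lines}
The next lemma provides all the global control that we need. It uses nothing about the $b_j$ except that they are real.

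\begin{lemma}\label{lem:lines}
Let $\Phi(\z)=Q(\z)+\sum_j\log(1+b_j\z)$, where $Q$ is a real polynomial of degree at most two. Let $p\in\R$ with $b_*|p|<1$, and put $\beta_j:=b_j/(1+b_jp)$. If $\cos3\theta=0$, then for all $r\ge0$
\[
\Re\Phi(p+re^{i\theta})=\Phi(p)+\Phi'(p)\,r\cos\theta+\cos2\theta\,\bigg(\frac{\Phi''(p)}2r^2+\sum_j\int_0^r\frac{\beta_j^4s^3\,ds}{|1+\beta_jse^{i\theta}|^2}\bigg).
\]
\end{lemma}

\begin{proof}
With $z=re^{i\theta}$, the difference between $\Phi(p+z)$ and its quadratic Taylor polynomial at $p$ is the sum over $j$ of
\[
\log(1+\beta_jz)-\beta_jz+\frac{\beta_j^2z^2}2=\int_0^r\frac{\beta_j^3s^2e^{3i\theta}}{1+\beta_jse^{i\theta}}\,ds
=\int_0^r\frac{\beta_j^3s^2e^{3i\theta}+\beta_j^4s^3e^{2i\theta}}{|1+\beta_jse^{i\theta}|^2}\,ds .
\]
Take real parts.
\end{proof}

The sum in the lemma is non-negative. Dropping it gives an upper bound for $\Re\Phi$ in the directions $\pm\pi/2$, where $\cos2\theta=-1$. It gives a lower bound in the directions $\pm\pi/6$ and $\pm5\pi/6$, where $\cos2\theta=1/2$. These are the signs required for $\z$ and for $\w$ in \eqref{Khat}.

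\section{The Airy Case: Proof of Theorems \ref{thm:Airy} and \ref{thm:gap}}

\subsection{Choice of Contours}
Let $q=3$, $\alpha:=T+\sigma+5$ and $R:=n^{2\gamma/3}$. We take $\Sigma:=\alpha+i\R$ and $\Gamma:=\Gamma_-\cup\Gamma_+$, where $\Gamma_-$ and $\Gamma_+$ are the positively oriented boundaries of
\[
\{\w:\ |\arg(\alpha-\w)|<\pi/6,\ \Re\w<-\alpha\}\qquad\text{and}\qquad\{\w:\ |\arg(\w-R)|<\pi/6\},
\]
see Figure \ref{fig}. Since $Rb_*\to0$, these two regions contain all poles. The contours $\Sigma$ and $\Gamma_-$ do not depend on $n$ and lie in $D_n$ for large $n$. Moreover $|\z-\w|\ge1$ on $\Sigma\times\Gamma$. Let $I_n^\pm$ be the contribution of $\Sigma\times\Gamma_\pm$ to the first term of \eqref{Khat}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[gray] (-4.4,0)--(5.4,0);
\draw[thick,->] (0.6,-2.2)--(0.6,2.2) node[right]{$\Sigma$};
\draw[thick,->] (-3.2,-2.194)--(-0.6,-0.693)--(-0.6,0.693)--(-3.2,2.194) node[left]{$\Gamma_-$};
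\draw[dashed] (-0.6,-0.693)--(0.6,0)--(-0.6,0.693);
\draw[thick,->] (5.2,1.732) node[right]{$\Gamma_+$}--(2.2,0)--(5.2,-1.732);
\node[below right] at (0.6,0) {$\alpha$};
\node[below left] at (-0.6,0) {$-\alpha$};
\node[below] at (2.1,0) {$R$};
\foreach \x in {-4.3,-4.1,-3.8,-3.3,3.7,4.3,4.7,5.0} \fill (\x,0) circle (1.5pt);
\end{tikzpicture}
\caption{The contours in the Airy case. The dots are the poles $-1/b_j$.}\label{fig}
\end{figure}

\subsection{Analysis of the Main Term}
Let $I$ be the double integral term of \eqref{KAi}.

\begin{prop}\label{prop:main}
We have $I=\O(e^{-\sigma(u+v)})$ and $I_n^-=I+\O(n^{-\gamma}e^{-\sigma(u+v)})$.
\end{prop}

\begin{proof}
Upper signs will refer to $\z\in\Sigma$ and lower signs to $\z\in\Gamma_-$. We claim that
\begin{equation}\label{gauss}
\pm\Re\phi_n(\z;\tau,v)\le C-\tfrac12|\z|^2-(\sigma+1)|v| .
\end{equation}
Put $\Phi(\z):=W_n(\z)-\tau\z^2$. By \eqref{exp}, $W_n(\z)\to\z^3/3$ locally uniformly, and hence the derivatives converge too. So $\Phi(\alpha)$ and $\Phi'(\alpha)$ are bounded, and $\Phi''(\alpha)/2=\alpha-\tau+o(1)\ge5$. With $r=|\z-\alpha|$, Lemma \ref{lem:lines} at $p=\alpha$ gives
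\[
\Re\Phi\le C-5r^2\ \text{ on }\Sigma,\qquad-\Re\Phi\le C(1+r)-\tfrac52r^2\ \text{ on the two rays of }\Gamma_- .
\]
On the vertical segment of $\Gamma_-$, the function $\Phi$ is bounded. Altogether $\pm\Re\Phi(\z)\le C-2|\z|^2$. The other two terms of \eqref{split} satisfy
\[
\pm\Re(-v\z)\le-\alpha|v|+2M|\z|,\qquad\Big|\frac{(v+2\tau\z)^2}{2(N+2\tau)}\Big|\le|v|+|\z|^2 .
\]
The first bound uses $\pm\Re\z\ge\alpha$ and $-v\le2M-|v|$, and the second uses $|v|=o(N)$. Adding the three bounds proves \eqref{gauss}. Letting $n\to\infty$ with $\z,\tau,v$ fixed, we see that $\phi$ satisfies \eqref{gauss} as well.

Now combine \eqref{exp} and \eqref{gauss} with the inequality $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$. On the whole of the respective contour,
\begin{equation}\label{L1}
|e^{\pm\phi_n}|+|e^{\pm\phi}|+n^\gamma\,|e^{\pm\phi_n}-e^{\pm\phi}|\le Ce^{-|\z|^2/4-\sigma v},
\end{equation}
all functions being evaluated at $(\z;\tau,v)$. We integrate, using $|\z-\w|\ge1$ and $A_n=1+\O(n^{-\gamma})$. This proves both assertions with $I$ replaced by
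\[
\frac1{(2\pi i)^2}\int_\Sigma d\z\int_{\Gamma_-}d\w\,\frac{e^{\phi(\z;\tau_2,v)-\phi(\w;\tau_1,u)}}{\z-\w}.
\]

This integral equals $I$ by Cauchy's theorem. Indeed, for fixed $\tau$ and $v$,
\[
\Re\phi(\alpha+re^{i\theta};\tau,v)=\tfrac13r^3\cos3\theta+(\alpha-\tau)r^2\cos2\theta+\O(1+r).
\]
For large $r$ this is at most $-r^2$ if $\pi/3\le|\theta|\le\pi/2$, and at least $r^2$ if $2\pi/3\le|\theta|\le5\pi/6$. So $\Sigma$ and $\Gamma_-$ can be deformed, without meeting, into $\alpha+\Sigma^\Ai$ and $-\alpha+\Gamma^\Ai$. The two vertices can then be moved to $0$, because $1/|\z-\w|$ is locally integrable on $\Sigma^\Ai\times\Gamma^\Ai$.
\end{proof}

\subsection{Analysis of the Remaining Term}

\begin{lemma}\label{lem:right}
We have $I_n^+=\O(e^{-n^{2\gamma}/4-\sigma v})$.
\end{lemma}

\begin{proof}
Write $\phi_n(\w)$ for $\phi_n(\w;\tau_1,u)$. On the disk $|\z|\le2$ the function $\phi_n(R\z)$ is analytic, and \eqref{exp} gives
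\[
\Big|\frac{\phi_n(R\z)}{R^3}-\frac{\z^3}3\Big|\le C\Big(\frac1R+\frac{|u|}{R^2}+\frac{R^4+u^2}{n^\gamma R^3}\Big)=\O(n^{-\gamma/3}).
\]
By Cauchy's estimates at $\z=1$, we get $\phi_n(R)\sim R^3/3$, $\phi_n'(R)\sim R^2$ and $\phi_n''(R)\sim2R$. Lemma \ref{lem:lines} at $p=R$ now shows
\[
\Re\phi_n(R+re^{\pm i\pi/6})\ge\tfrac14R^3+r^2=\tfrac14n^{2\gamma}+r^2,\qquad r\ge0 .
\]
Together with \eqref{L1} on $\Sigma$ and $|\z-\w|\ge1$, this proves the lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:Airy} and \ref{thm:gap}}

\begin{proof}[Proof of Theorem \ref{thm:Airy}]
The heat kernel terms in \eqref{KAi} and \eqref{Khat} coincide, so the error is $(I_n^--I)+I_n^+$. Since $u\le Mn^\gamma$, we have $e^{-n^{2\gamma}/4}\le n^{-\gamma}e^{-\sigma u}$ for large $n$. Proposition \ref{prop:main} and Lemma \ref{lem:right} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
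The probability in (1) is at most the expected number of particles in the $J$ intervals. By Theorem \ref{thm:Airy} and the bound on $I$, this number is
\[
\sum_{j=1}^J\int_{c_2n^{\e'}}^{c_2n^\e}\widehat K_{n,\tau_j,\tau_j}(u,u)\,du=\O\big(e^{-c_2n^{\e'}}\big).
\]

For (2) we use the standard Hadamard argument, cf.\ \cite[Section 3.4]{AGZ}. The event says that, for each $j$, no rescaled particle lies in $E_j:=(a_j,c_2n^\e)$ at time $\tau_j$. By inclusion-exclusion, its probability is
\begin{equation}\label{series}
\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{j_1,\dots,j_k=1}^J\int_{E_{j_1}\times\dots\times E_{j_k}}\det\big[\widehat K_{n,\tau_{j_l},\tau_{j_{l'}}}(u_l,u_{l'})\big]_{l,l'=1}^k\,du_1\cdots du_k .
\end{equation}
The Fredholm determinant in (2) is the same series with $\mathbb K^\Ai$ and $(a_j,\infty)$. Multiply the $(i,j)$ block of both kernels by $e^{jv-iu}$, which changes no determinant. The heat kernel term is present only for $i>j$, and it becomes
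\[
H_{\tau_i-\tau_j}(u-v)\,e^{j(v-u)}\,e^{-(i-j)u}\le Ce^{-u},\qquad u,v\ge-M .
\]
Take $\sigma=J$ in Proposition \ref{prop:main} and Theorem \ref{thm:Airy}. Then the conjugated Airy kernel is $\O(e^{-u})$ for all $u,v\ge-M$, and the two conjugated kernels differ by $\O(n^{-\gamma}e^{-u})$ on $E_i\times E_j$.

Replace the rows in \eqref{series} by those of the Airy kernel, one at a time. By Hadamard's inequality, the determinant changes in total by at most $n^{-\gamma}C^kk^{1+k/2}e^{-u_1-\dots-u_k}$. Replacing every $E_j$ by $(a_j,\infty)$ then changes the integral by at most $e^{-c_2n^\e}C^kk^{1+k/2}$. Since $\sum_k(CJ)^kk^{1+k/2}/k!<\infty$, the total error is $\O(n^{-\gamma})$.
\end{proof}

\begin{rmk}[Optimality of the rate]\label{rmk:sharp}
Move one initial particle to $x^*-2d$ or to $x^*-3d$, where $d=d_0n^{-1/(\kappa+1)}$. Both configurations satisfy Assumptions 1--3 with the same $\mu$. With $b=\ell/(2d)$ and $b'=\ell/(3d)$, the ratio of the two integrands in \eqref{Khat} is
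\[
\frac{(1+b'\z)(1+b\w)}{(1+b\z)(1+b'\w)}=1+\frac{(b'-b)(\z-\w)}{(1+b\z)(1+b'\w)} .
\]
The denominators are bounded below on our contours. By the estimates above and dominated convergence, the two values of $\widehat K_{n,0,0}(0,0)$ differ by $(b'-b)(\Ai(0)^2+o(1))$. This has exact order $n^{-\gamma}$, so the error in Theorem \ref{thm:Airy} cannot be $o(n^{-\gamma})$ for both configurations.
\end{rmk}

\section{The Pearcey Case: Proof of Theorem \ref{thm:Pearcey}}

\subsection{Choice of Contours}
Let $q=4$ and $|u|,|v|\le M$. We take $\Sigma:=i\R$, and we let $\Gamma$ be the positively oriented boundary of the two regions
\[
\pm\{\w:\ |\arg\w|<\pi/6,\ \Re\w>1\}.
\]
For large $n$ these regions contain all poles, and both contours lie in $D_n$. Again $|\z-\w|\ge1$ on $\Sigma\times\Gamma$.

\subsection{Proof of Theorem \ref{thm:Pearcey}}
By \eqref{exp}, the functions $\phi_n$ are uniformly bounded on compact sets. So $\phi_n(0)$, $\phi_n'(0)$ and $\phi_n''(0)$ are bounded. Apply Lemma \ref{lem:lines} to $\phi_n$ at $p=0$, this time keeping the sum. Since $\sum_jb_j^4\ge1/2$, the sum is at least
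\[
\frac{r^4}{8(1+b_*r)^2}\ge\frac1{32}\min\big(r^4,r^2/b_*^2\big).
\]
As $b_*\to0$, it follows for large $n$ that
\[
\pm\Re\phi_n(\z;\tau,v)\le C(1+|\z|^2)-\frac1{64}\min\big(|\z|^4,|\z|^2/b_*^2\big)\le C'-|\z|^2,
\]
with the upper sign on $\Sigma$ and the lower sign on the four rays of $\Gamma$. After increasing $C'$, the final bound also holds on the two vertical segments of $\Gamma$.

This is \eqref{gauss} for the present contours, and together with \eqref{exp} it gives \eqref{L1} as before. Hence replacing $\phi_n$ by $\phi$ and $A_n$ by $1$ in \eqref{Khat} costs $\O(n^{-\gamma})$. Finally, $\Re\w^4\le-|\w|^4/2$ for $\pi/6\le|\arg(\pm\w)|\le\pi/4$, and $1/|\z-\w|$ is locally integrable on $i\R\times\Gamma^{\rm P}$. So $\Gamma$ can be deformed into $\Gamma^{\rm P}$, and we obtain
\[
\widehat K_{n,\tau_1/2,\tau_2/2}(u,v)=\mathbb K^{\rm P}_{\tau_1,\tau_2}(u,v)+\O(n^{-\gamma}),
\]
which is the assertion. \qed

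\end{document}
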